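\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\F}{\mathcal F}
\begin{document}

\begin{center}\Large
Remarks on Short Time Expansions, Pad\'e Poles\\
and the Power Spectra of Polynomial Flows
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\small Abstract}
\medskip
{\small We determine what the short time expansion of an auto-correlation
function reveals about the high frequency power spectrum of a polynomial flow.
For the polynomial distributions of the inverse method, the exponential decay
constant $\alpha$ of the spectrum is exactly twice the least distance from the
real axis to a complex time singularity of a trajectory. An explicit function
of the first $n$ coefficients converges to $\alpha$. For generic polynomial
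flows in three dimensions, with any compactly supported invariant measure, we
prove that the poles of the $(2n|2)$ Pad\'e approximants converge to
$\pm i\alpha$ and that the spectral tail is $\exp(-\alpha\omega+o(\omega))$.
The same holds for generic three dimensional flows of the inverse method, and
in every dimension for $\phi^4$ lattices and generic Lotka--Volterra systems.
For the example of Guralnik, Guralnik and Pehlevan we find $\alpha<0.328$,
which rules out their tentative Pad\'e estimate $1.24$.}

\section{Introduction}

When the invariant measure of a chaotic flow is known, the derivatives of an
auto-correlation function at zero lag are ordinary integrals over phase space.
One would like to recover the dynamics from these numbers, without following
any trajectory.

Guralnik, Guralnik and Pehlevan \cite{GGP} proposed such a scheme for flows
produced by the inverse method of \cite{Zach}. They resummed the short time
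expansion by a Pad\'e approximant, and suggested that one of its poles
estimates the constant $\alpha$ in the high frequency law $e^{-\alpha\omega}$.
They did not determine the radius of convergence, and they left open whether
the poles of higher approximants locate $\alpha$.

Several parts of the picture are known. Frisch and Morf \cite{FM} argued, by
asymptotic analysis, that high frequency behavior is governed by the complex
time singularities closest to the real axis. Exponential spectra were studied
numerically in \cite{Sigeti}. In the language of Lanczos coefficients they
underlie the operator growth hypothesis of \cite{Parker}, and the decay
constant was obtained from the poles of explicit solutions for an integrable
spin model in \cite{Bhatt}. Maiocchi, Carati and Giorgilli \cite{MCG} showed
that the Stieltjes continued fraction built from the short time expansion
converges. We know of no earlier proof of the Frisch--Morf relation for
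general polynomial flows, or of the convergence of Pad\'e poles to $i\alpha$
for any general class of them. Positivity of the spectrum does not give such
convergence, so the equations of motion must be used.

After a review in section 2, we prove in section 3 that $\alpha$ is exactly
twice the width $\tau$ defined by the trajectories, for every polynomial flow
with a polynomial distribution. We also give a convergent estimator for
$\alpha$. Section 4 treats the example of \cite{GGP}. Our main result, in
section 5, is that the poles of a row of the Pad\'e table converge to
$\pm i\alpha$ unless the leading part of the flow is degenerate or has a
solution with a straight natural boundary. In section 6 we exclude such
boundaries for generic three dimensional flows and for several classes in
higher dimension. Section 7 gives the resulting error bound for the
auto-correlation at all real times.

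\section{Review of the short time expansion}

Let $\dot x=v(x)$ be a real polynomial system of degree $d\ge2$ in
$\mathbb R^N$, with flow $\varphi_t$, and write $L=v\cdot\nabla$. Let $\mu$ be
an invariant probability measure with compact support $K$, and let
$\|\cdot\|$ be the norm of $L^2(\mu)$. Ergodicity is not assumed. The letters
$c,C$ denote positive constants which may change from line to line.

For a real polynomial $f$, the auto-correlation and its even spectral measure
$\sigma_f$ are given by
\begin{align}
G_f(t)=\int f\,(f\circ\varphi_t)\,d\mu=\int e^{i\omega t}d\sigma_f(\omega)
\sim\sum_{k\ge0}(-1)^k\frac{\|L^kf\|^2}{(2k)!}\,t^{2k}.
\end{align}
At $t=is$ the series sums to $\int\cosh(s\omega)\,d\sigma_f$. Its radius of
convergence is therefore
\begin{align}\label{alpha}
\alpha_f=\liminf_{\omega\to\infty}\,-\omega^{-1}\log\sigma_f([\omega,\infty)).
\end{align}
We mostly work with $G=\sum_iG_{x_i}$ and $\sigma=\sum_i\sigma_{x_i}$, for
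which the decay constant is $\alpha=\min_i\alpha_{x_i}$. Write
$\varphi_t(x)=\sum_ka_k(x)t^k$ and $m_k=\|a_k\|$. Then
\begin{align}\label{gamma}
G(t)\sim\sum_k(-1)^k\gamma_kt^{2k},\qquad
\gamma_k=m_k^2\Big/\binom{2k}{k},\qquad
\int\omega^{2k}d\sigma=(k!\,m_k)^2 .
\end{align}
Since $4^k/(2k+1)\le\binom{2k}{k}\le4^k$, we have
$\alpha=2/\limsup m_k^{1/k}$.

The $(2n|2)$ Pad\'e approximant of $G$ has its poles at
$\pm i(\gamma_n/\gamma_{n+1})^{1/2}$. For a general positive measure these
need not converge, and the lower limit in \eqref{alpha} need not be a limit.
Both fail for the measure with masses $e^{-2^j}$ at $\pm2^j$.

Let $R(x)$ and $R_f(x)$ be the radii of convergence of $\varphi_t(x)$ and
$f(\varphi_tx)$ at $t=0$. The function $f(\varphi_tx)$ extends
holomorphically to a maximal strip $|\im t|<\tau_f(x)$, where
$\tau_f(x)=\inf_{t\in\mathbb R}R_f(\varphi_tx)$. Similarly
\begin{align}
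\tau=\inf_{x\in K}R(x)>0
\end{align}
is the least distance from the real axis to a singularity of a trajectory in
$K$.

We say that $\mu$ is of \emph{polynomial type} if $K$ is semialgebraic and is
the closure of its interior, and $d\mu\ge|q(x)|\,dx$ on $K$ for some nonzero
polynomial $q$. This includes the polynomial distributions of
\cite{GGP,Zach}. In three dimensions these are a polynomial $\rho$, restricted
to a bounded invariant region where it is positive, and the flow is
\begin{align}\label{inv}
v=\rho\,\nabla\times\Omega+2\,\nabla\rho\times\Omega
\end{align}
with $\Omega$ a polynomial vector field.

\section{Calculating the decay constant from equal time moments}

The coefficient $a_k$ is a polynomial of degree $O(k)$, and such a polynomial
cannot be exponentially large only on a small set. Inequalities of this kind
are standard in approximation theory; see \cite{PP,Pier}. We derive the
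version we need.

\begin{lemma}\label{remez}
Let $\mu$ be of polynomial type. There is $D>0$ such that, for
$0<\delta\le\frac12$, every real polynomial $P$ of degree at most $k$, with
$k\ge1$, satisfies
\begin{align}\label{rem}
\sup_K|P|\le e^{Ck\sqrt\delta}\sup_E|P|
\end{align}
whenever $E\subset K$ and $\mu(K\setminus E)\le c\delta^D$. Moreover
\begin{align}\label{nik}
\sup_K|P|\le Ck^D\|P\|.
\end{align}
\end{lemma}

\begin{proof}
Let $U$ be the part of the interior of $K$ where $q\ne0$. It is bounded, open
and semialgebraic, with closure $K$. By Paw\l ucki and Ple\'sniak \cite{PP},
there are constants $c,m$ such that each $x\in K$ is the initial point of a
polynomial curve $h_x$, of uniformly bounded degree, with
$\operatorname{dist}(h_x(s),\mathbb R^N\setminus U)\ge cs^m$ for $0\le s\le1$.

For $s\ge\delta$, let $B$ be the ball of radius $c\delta^m/2$ about $h_x(s)$.
By the \L ojasiewicz inequality, $|q|$ is bounded below on $B$ by a constant
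times a power of $\delta$. For suitable $c,D$, the set $B\setminus E$
therefore fills at most a fraction $\delta^N$ of $B$. The Brudnyi--Ganzburg
inequality \cite{BG} then states that
$\sup_B|P|\le T_k(\frac{1+\delta}{1-\delta})\sup_{B\cap E}|P|$, where $T_k$ is
the Chebyshev polynomial.

This bounds $P\circ h_x$ on $[\delta,1]$. Chebyshev's extremal inequality
extends the bound to $s=0$, at the cost of a factor
$T_{Ck}(\frac{1+\delta}{1-\delta})$. Both factors are at most
$e^{Ck\sqrt\delta}$, which proves \eqref{rem}. For \eqref{nik}, take
$\delta=1/(2k^2)$ and $E=\{x\in K:P(x)^2\le\|P\|^2/(c\delta^D)\}$.
\end{proof}

\begin{theorem}\label{exact}
If $\mu$ is of polynomial type, then for every real polynomial $f$,
\begin{align}
\alpha_f=2\inf_{x\in K}\tau_f(x)=2\operatorname*{ess\,inf}_\mu\,\tau_f .
\end{align}
In particular $\alpha=2\tau$. If $\mu$ is ergodic, almost every trajectory has
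$\tau_f=\alpha_f/2$.
\end{theorem}

\begin{proof}
Put $f_k=L^kf/k!$, whose degree is at most $\deg f+k(d-1)$. Let $R_2$ and
$R_\infty$ be the radii of convergence of $\sum\|f_k\|t^k$ and
$\sum\sup_K|f_k|\,t^k$, and let $R_0=\operatorname{ess\,inf}R_f$. Then
$\alpha_f=2R_2$, and
\begin{align}
R_\infty\le R_2\le R_0,\qquad R_\infty\le\inf_KR_f\le R_0 .
\end{align}
Fix $s<R_0$ and $\delta$. The sets
$E_j=\{x\in K:|f_k(x)|\le js^{-k}\text{ for all }k\}$ increase to a set of
full measure. So \eqref{rem} applies to one of them, and gives
$R_\infty\ge se^{-C\sqrt\delta}$. Hence all four radii are equal.

The set $K$ is invariant, so $\inf_K\tau_f=\inf_KR_f$. The function
$R_f(\varphi_tx)$ is continuous in $t$, so the infimum defining $\tau_f$ can
be taken over rational times. Invariance of $\mu$ then gives
$\operatorname{ess\,inf}\tau_f=R_0$. The last assertion holds because
$\tau_f$ is an invariant function.
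\end{proof}

Thus $\alpha_f$ depends on the support of the distribution but not on its
values. The proof also shows that
\begin{align}\label{unif}
\sup_K|a_k|\le C_s\,s^{-k}\qquad\text{for every }s<\tau .
\end{align}

The root test gives $\alpha$ only as a lower limit. The equations of motion
allow us to construct a convergent sequence instead.

\begin{theorem}\label{est}
If $\mu$ is of polynomial type, then for any fixed $B>0$,
\begin{align}
r_n=\min_{1\le k\le n}\left(n^B/\gamma_k\right)^{1/2k}\longrightarrow\alpha .
\end{align}
\end{theorem}

\begin{proof}
For $s<\alpha$ the sequence $\gamma_ks^{2k}$ is bounded, so $r_n\ge s$ for
large $n$. Suppose that $r_n\ge2r$ for infinitely many $n$, where $r>\tau$.
By \eqref{gamma} and \eqref{nik}, there is $A$ such that, for large such $n$,
$\sup_K|a_k|\le n^Ar^{-k}$ for all $k\le n$.

Choose $0<\eta<1$ with $\eta A(d-1)\le\frac12$, and then $s<\tau$ with
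$u=s^{1-\eta}r^\eta>\tau$. A geometric mean of the last bound and
\eqref{unif} gives $\sup_K|a_k|\le Cn^{\eta A}u^{-k}$ for $k\le n$.

Fix $\tau<u_2<u_1<u$. For $x\in K$, the polynomial
$S(t)=\sum_{k\le n}a_k(x)t^k$ and its derivative are bounded by $Cn^{\eta A}$
on $|t|\le u_1$. The residual $v(S)-\dot S$ vanishes to order $n$ at zero, so
by the Schwarz lemma it is at most $n^C(u_2/u_1)^n$ on $|t|\le u_2$. Within
unit distance of the values of $S$, the Lipschitz constant of $v$ is at most
$C\sqrt n$. Gronwall's inequality along rays gives, for large $n$,
\begin{align}
|\varphi_t(x)-S(t)|\le n^Ce^{C\sqrt n}(u_2/u_1)^n<1,
\qquad|t|<\min(R(x),u_2).
\end{align}
A solution which is bounded in a disc continues across its boundary. Hence
$R(x)\ge u_2>\tau$ throughout $K$, a contradiction.
\end{proof}

\section{An example}

The system studied in \cite{GGP} is \eqref{inv} with
$\rho=1-x^4-y^2-z^6$ and $\Omega=(0,xyz,y^2)$, that is,
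\begin{align}
v=y\,\big((2-x)\rho+12xz^6-4y^2,\ \ 8x^3y,\ \ z(\rho-8x^4)\big).
\end{align}
The support is $K=\{\rho\ge0,\ y\ge0,\ z\ge0\}$. A pole of the $(4|4)$
approximant of $G_x$ was found there at $1.24i$ and offered, subject to
checks at higher order, as an estimate of $i\alpha_x$.

By Theorem \ref{exact}, any one trajectory in $K$ bounds $\alpha_x$, even a
trajectory on which the density vanishes. Take the one through $(0,1,0)$. It
lies on the edge $z=\rho=0$, where
\begin{align}
\dot x=-4(1-x^4)^{3/2}.
\end{align}
On the ray $t=e^{i\pi/4}u$ put $x=-e^{i\pi/4}\xi(u)$. Then
$\xi'=4(1+\xi^4)^{3/2}$ with $\xi(0)=0$, and $\xi$ becomes infinite at
\begin{align}
u_*=\frac14\int_0^\infty\frac{d\xi}{(1+\xi^4)^{3/2}}
=\frac{\Gamma(1/4)^2}{32\sqrt\pi}.
\end{align}
This singularity is at height $u_*/\sqrt2$. Therefore
\begin{align}
\alpha_x\le\frac{\Gamma(1/4)^2}{16\sqrt{2\pi}}<0.328 .
\end{align}
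The value $1.24$ exceeds the true decay constant by a factor of more than
$3.7$, although it may describe an intermediate range of frequencies. The same
bound holds if the whole region $\rho\ge0$ is used as the support.

\section{Convergence of Pad\'e poles}

We now allow arbitrary invariant measures, including fractal ones, and place
a condition on the flow at infinity. Choose weights $w_i>0$, with maximum
$\bar w$ and minimum $\underline w$, and write
\begin{align}
\lambda^wz=(\lambda^{w_i}z_i)_i,\qquad
[z]=\max_i|z_i|^{1/w_i},\qquad
v^\lambda(y)=\lambda^{-1}\lambda^{-w}v(\lambda^wy).
\end{align}
Assume that $v^\lambda$ has a limit $p$ as $\lambda\to\infty$. We call $p$ the
\emph{principal part} of $v$. For the weights $w_i=1/(d-1)$ it is just the
part of degree $d$.

We call $v$ \emph{nondegenerate} if $p$ has no zero in
$\mathbb C^N\setminus\{0\}$. For equal weights this says that a resultant is
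nonzero, so it holds generically in every dimension. We call $v$ \emph{tame}
if, in addition, no solution of $\dot y=p(y)$ holomorphic in a half plane has
the whole boundary line as a natural boundary.

\begin{theorem}\label{main}
Let $v$ be nondegenerate, and let $\mu$ be any compactly supported invariant
probability measure which is not supported on equilibria.
\begin{enumerate}
\item[(i)] One has $\alpha=2\tau<\infty$. If $\mu$ is of polynomial type and
$B>2\bar w+1$, then $r_n-\alpha=O(n^{-1}(\log n)^C)$.
\item[(ii)] If $v$ is tame, then
\begin{align}
\lim_{n\to\infty}\left(\frac{\gamma_n}{\gamma_{n+1}}\right)^{1/2}=\alpha,
\qquad
\lim_{\omega\to\infty}\frac{-\log\sigma([\omega,\infty))}{\omega}=\alpha .
\end{align}
Thus the poles of the $(2n|2)$ approximants converge to $\pm i\alpha$. If
$\mu$ is of polynomial type, their error is $O(n^{-\theta})$ for some
$\theta>0$.
\end{enumerate}
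\end{theorem}

We begin with the rate at which solutions blow up. The rescaling in the next
proof is that of Zalcman \cite{Zalcman}; compare also \cite{PQS}.

\begin{lemma}\label{blow}
Let $v$ be nondegenerate.
\begin{enumerate}
\item[(a)] A solution holomorphic in $|t-t_0|<r$ has $[z(t_0)]\le C(1+1/r)$.
\item[(b)] Every solution is holomorphic in $|t-t_0|<c/(1+[z(t_0)])$.
\end{enumerate}
For $v=p$ the terms $1$ may be omitted.
\end{lemma}

\begin{proof}
The function $y(s)=\lambda^{-w}z(t_1+s/\lambda)$ solves $y'=v^\lambda(y)$, and
the coefficients of $v^\lambda$ are bounded for $\lambda\ge1$. Taking
$t_1=t_0$ and $\lambda=1+[z(t_0)]$ gives (b).

For (a) we may assume that $z$ is holomorphic on the closed disc and
$z(t_0)\ne0$. Let $(r-|t-t_0|)[z(t)]$ attain its maximum $Q$ at $t_1$, and put
$\lambda=[z(t_1)]$. Then $[y(0)]=1$, and $[y]\le2$ on $|s|\le Q/2$. Cauchy's
estimate gives $|y'(0)|\le C/Q$. By nondegeneracy, $|v^\lambda(y(0))|\ge c$
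once $\lambda$ exceeds some $\lambda_0$. Hence
$r[z(t_0)]\le Q\le\max(C,r\lambda_0)$. For $v=p$ there is no restriction on
$\lambda$ in either argument.
\end{proof}

The radius $R$ is lower semicontinuous by continuous dependence on initial
data. It is upper semicontinuous by (a) and Montel's theorem. An entire
solution is bounded by (a), and so is an equilibrium. Thus $\tau<\infty$, and
$R(x_*)=\tau$ for some $x_*\in K$.

Consider a solution $z(t)=\sum a_kt^k$ with radius $R\in[\tau,2\tau]$. Let
$t_1$ be a singular point on the circle of convergence, and put
\begin{align}
Z(s)=z(t_1e^{-s})=\sum_kb_ke^{-ks},\qquad
S_m(s)=\sum_{k\le m}b_ke^{-ks},
\end{align}
so that $|b_k|=|a_k|R^k$. Lemma \ref{blow} and Cauchy's estimate give,
uniformly over these solutions,
\begin{align}\label{Z}
[Z(s)]\le C\Big(1+\frac1{\re s}\Big),\qquad
|b_k|\le C(1+k)^{\bar w},\qquad
[Z(\delta)]\ge\frac c\delta-1
\end{align}
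for $\re s>0$ and $\delta>0$. For $m\ge2$ the components of $S_m$ obey
\begin{align}\label{S}
|S_{m,i}(s)|\le Cm^{w_i}\log m,\qquad\re s\ge0 .
\end{align}
Indeed, this holds on $\re s=1/m$ because the Dirichlet kernel has norm
$O(\log m)$. A polynomial of degree $m$ in $e^{-s}$ grows by at most a factor
$e$ in passing to $\re s=0$. The same Cauchy estimate, applied in $|t|<\tau$
to all trajectories in $K$, gives
\begin{align}\label{upper}
m_k\le C(1+k)^{\bar w}\tau^{-k}.
\end{align}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By \eqref{upper}, $\alpha\ge2\tau$. If $2s<\alpha$, then
$\sum m_ks^k<\infty$, so $R\ge s$ almost everywhere. By continuity $R\ge s$
on $K$. Hence $\alpha=2\tau$.

If $B>2\bar w+1$, then \eqref{gamma} and \eqref{upper} give $r_n\ge\alpha$ for
large $n$. For the other direction take the solution through $x_*$, and set
$m=\lfloor n(\log n)^{-2-1/\underline w}\rfloor$ and $\delta=A\log n/n$. For a
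large constant $A$, the terms of $Z(\delta)$ with $k>n$ sum to at most $1$.
Suppose that $|b_k|\le1/n$ for all $m<k\le n$. Then \eqref{S} gives
$[Z(\delta)]\le Cm(\log n)^{1/\underline w}=o(1/\delta)$, contrary to
\eqref{Z}. So some $k\in(m,n]$ has $|b_k|>1/n$. By \eqref{nik} it has
$\gamma_k\alpha^{2k}\ge n^{-C}$, and therefore $r_n\le\alpha\,n^{C/m}$.
\end{proof}

For part (ii) we must show that the coefficients cannot be small on long
blocks of indices. Tameness provides openings in the singular set at every
scale.

\begin{lemma}\label{por}
If $v$ is tame, there is $0<\kappa<\frac14$ with the following property. For
every $Z$ as above and every $0<r\le\kappa$, the function $Z$ extends
holomorphically to a disc of radius $2\kappa r$, centered at some $is_0$ with
$s_0\in[-r/4,r/4]$. On this disc $[Z]\le1/(\kappa r)$.
\end{lemma}

\begin{proof}
Suppose that the claim fails for $\kappa_j\to0$, with functions $Z_j$ and
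scales $r_j\le\kappa_j$. By \eqref{Z}, a subsequence of
$y_j(s)=r_j^wZ_j(r_js)$ converges on $\re s>0$. The limit solves
$y'=\zeta p(y)$, with a constant $\zeta\ne0$, and has $[y]\le C/\re s$.

If $y$ extended across a point $is_0$ with $|s_0|<\frac14$, then by continuous
dependence the $y_j$ would extend to a fixed disc about that point, with a
uniform bound. This contradicts the choice of $Z_j$. So all these points are
singular, and Lemma \ref{blow}(b) gives $[y(s)]\ge c/\re s$ for
$|\im s|<\frac14$. Any subsequential limit of $\lambda^wy(\lambda s)$ as
$\lambda\to0$ satisfies this lower bound in the whole half plane. It has the
imaginary axis as a natural boundary, contrary to tameness.
\end{proof}

The next lemma uses Ostrowski's idea \cite{Ost} that a gap in a power series
makes a partial sum accurate near regular boundary points. We repeat this
gain on many scales, until the partial sum is forced to be accurate too close
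to a singularity.

\begin{lemma}\label{gap}
If $v$ is tame, there are $0<\theta\le\frac16$ and $n_0$ with the following
property. For every solution with radius $R\in[\tau,2\tau]$ and every
$n\ge n_0$, some $k\in(n,n+n^{1-\theta}]$ has $|a_k|R^k\ge e^{-\sqrt n}$.
\end{lemma}

\begin{proof}
Put $\ell=\lfloor n^{1-\theta}\rfloor$ and $\delta=n^{-1-\theta}$, with
$\theta$ chosen below. Suppose that $|b_k|<e^{-\sqrt n}$ for $n<k\le n+\ell$.
Let $T=Z-S_{n+\ell}$. For a component $i$ define the subharmonic function
\begin{align}
U(s)=\log\left|e^{ns}T_i(s+\delta)\right|-A\log n .
\end{align}
If the constant $A$ is large, summing the series for $T$ with \eqref{Z} gives
\begin{align}\label{start}
U(s)\le-\ell\re s,\qquad\re s\ge0 .
\end{align}

For $1/n\le r\le n^{-1/2}$, let $\mathcal D_r$ be the disc of radius
$\kappa r$ with the center given by Lemma \ref{por}. For large $n$ we have
$\delta<\kappa r$, so $U$ is defined on $\mathcal D_r$. We claim that $U\le0$
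there, after increasing $A$. Only $\re s<0$ needs checking. There
$e^{ns}Z(s+\delta)$ is bounded by a power of $n$, by Lemma \ref{por}. The
terms of $e^{ns}S_{n+\ell}(s+\delta)$ with $k\le n$ are bounded by $|b_k|$.
Those with $n<k\le n+\ell$ are at most $e^{-\sqrt n+\ell r}\le1$. This proves
the claim.

Let $H_r=\{\re s>0,\ |s|<r\}$, and suppose that $U\le-\beta\re s$ on $H_r$.
The right half of $\mathcal D_r$ lies in $H_r$. The Poisson bound in
$\mathcal D_r$ therefore gives $U\le-c\beta r$ on the middle half $I$ of its
vertical diameter. The subharmonic function $U+\beta\re s$ is nonpositive on
$H_r$ and at most $-c\beta r$ on $I$. Seen from $s\in H_{r/2}$, the harmonic
measure of $I$ in $H_r$ is at least $c\re s/r$. Hence
\begin{align}
U\le-(1+c_0)\beta\re s\qquad\text{on }H_{r/2},
\end{align}
where $c_0\in(0,1]$ depends only on $\kappa$.

Start from \eqref{start} at $r=n^{-1/2}$ and halve $r$ until it drops below
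$1/n$. This gives $U\le-c\,\ell n^\nu\re s$ on $H_{1/(2n)}$, where
$\nu=\frac12\log_2(1+c_0)$. Now choose $\theta=\nu/3$. Then
$U(\delta)\le-cn^\theta$, so $|T_i(2\delta)|\le1$ for large $n$. Together with
\eqref{S} and the assumed gap, this gives
\begin{align}
[Z(2\delta)]\le Cn(\log n)^{1/\underline w}.
\end{align}
But \eqref{Z} gives $[Z(2\delta)]\ge cn^{1+\theta}-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Put $e_k=\log(m_k\tau^k)$. By \eqref{upper}, $e_k\le C\log k$ for $k\ge2$.

For $0<\epsilon<\tau$, the set $K_\epsilon=\{x\in K:R(x)<\tau+\epsilon\}$ has
positive measure, since $R$ is continuous. Lemma \ref{gap} applies at each of
its points, so
\begin{align}
\sum_{n<k\le n+n^{1-\theta}}m_k^2(\tau+\epsilon)^{2k}
\ge\mu(K_\epsilon)\,e^{-2\sqrt n}.
\end{align}
As $\epsilon$ is arbitrary, there are $\epsilon_n\to0$ such that every
subinterval of $[n/2,2n]$ of length $4n^{1-\theta}$ contains an index with
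$e_k\ge-n\epsilon_n$. Call such an index good. For $\mu$ of polynomial type,
Lemma \ref{gap} at $x_*$ and \eqref{nik} allow $\epsilon_n=Cn^{-1/2}$.

Let $M_k=k!\,m_k$. By \eqref{gamma} and the Cauchy--Schwarz inequality, the
ratios $Q_k=M_{k+1}/M_k$ are nondecreasing. Take an integer $h$ with
$4n^{1-\theta}\le h\le n/4$, and put $E=(n\epsilon_n+C\log n)/h$. There are
good indices $k\in[n-h,n]$ and $k'\in[n,n+h]$, and
\begin{align}
\frac{n-2h}{\tau}e^{-E}\le\Big(\frac{M_k}{M_{k-h}}\Big)^{1/h}\le Q_n
\le\Big(\frac{M_{k'+h}}{M_{k'}}\Big)^{1/h}\le\frac{n+2h}{\tau}e^{E}.
\end{align}
Taking $h=\lfloor\eta n\rfloor$ and then $\eta\to0$ shows that
$Q_n\sim n/\tau$. For polynomial type, $h=\lceil4n^{1-\theta}\rceil$ gives a
relative error $O(n^{-\theta})$. Since
$\gamma_n/\gamma_{n+1}=(2n+1)(2n+2)/Q_n^2$, the assertions about the poles
follow.

Under the probability measure $\omega^{2n}d\sigma/M_n^2$, the variable
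$(\omega\tau/n)^2$ has mean $(Q_n\tau/n)^2$ and second moment
$(Q_nQ_{n+1}\tau^2/n^2)^2$. Both tend to $1$. For fixed $\eta>0$ and large
$n$, at least half the mass therefore lies where $|\omega|\tau/n$ is within
$\eta$ of $1$. Also $M_n^{1/n}\sim n/(e\tau)$. Hence
\begin{align}
\sigma\big([(1-\eta)n/\tau,\infty)\big)
\ge\frac{M_n^2}{4}\Big(\frac{\tau}{(1+\eta)n}\Big)^{2n}
=(1+\eta)^{-2n}e^{-2n+o(n)}.
\end{align}
Letting $\eta\to0$ gives
$\limsup-\omega^{-1}\log\sigma([\omega,\infty))\le2\tau$. Combined with
\eqref{alpha}, this finishes the proof.
\end{proof}

Part (ii) also holds for a single observable $f$ which sees every singularity.
Let its leading part $f_0$ have weight $m>0$, and suppose that the polynomials
$(p\cdot\nabla)^jf_0$, $0\le j\le J$, have no common complex zero other than
the origin. Then $1+\max_j|L^jf(z)|^{1/(m+j)}$ is comparable to $1+[z]$. This
comparison is all that the estimates above require of the coordinates, so they
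apply to the vector $(f,Lf,\dots,L^Jf)$. Its spectral moments
$\sum_j\|L^{k+j}f\|^2$ are asymptotic to $\|L^{k+J}f\|^2$, and both limits
follow for $G_f$.

\section{Remarks on straight natural boundaries}

It remains to show that tameness is common.

\begin{theorem}\label{tame}
For fixed weights, tameness is an open condition on the principal part. It
holds in the following cases.
\begin{enumerate}
\item[(i)] $N=3$, $v$ has the form \eqref{inv}, and its part of degree
$d=\deg\rho+\deg\Omega-1$ is nondegenerate.
\item[(ii)] $N=3$, and $v$ lies in an open set of full measure among the real
polynomial fields of degree $d$, for any $d\ge2$.
\item[(iii)] $N$ is arbitrary, and $p$ is nondegenerate and of the form
$p_i=y_ih_i(y)$ with polynomials $h_i$.
\item[(iv)] $N$ is even, and $p$ describes uncoupled oscillators
$\ddot q_j=c_jq_j^{k_j}$ with $c_j\ne0$ and $k_j\ge2$.
\end{enumerate}
\end{theorem}

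Case (iii) contains every Lotka--Volterra system whose interaction matrix has
nonzero principal minors. Case (iv) contains every finite $\phi^4$ lattice,
with weight $1$ for positions and $2$ for momenta, because the couplings are
of lower weight.

The hypothesis in (i) is generic. Fix $\rho$ whose leading form defines a
smooth curve in $\mathbb{CP}^2$, for instance $\rho=1-x^4-y^4-z^4$, and fix
$\deg\Omega\ge1$. The vanishing of $p$ at a given point imposes three
independent linear conditions on $\Omega$ if the point is off the curve, and
two if it is on the curve. These points form sets of dimensions two and one.
The degenerate choices of $\Omega$ therefore lie in a proper algebraic subset.

For the proof, suppose that $p$ is nondegenerate but not tame. For some
$|\zeta|=1$, there is then a nonempty set $\F$ of solutions of $y'=\zeta p(y)$
on $\re s>0$ with the imaginary axis as natural boundary. By Lemma \ref{blow},
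$\F$ consists exactly of the solutions with
\begin{align}\label{two}
c\le[y(s)]\re s\le C .
\end{align}
So $\F$ is compact. It is also invariant under the rescalings
$y(s)\mapsto\lambda^wy(\lambda s+ib)$, with $\lambda>0$ and $b$ real.

\begin{lemma}\label{zero}
Let $\F'\subset\F$ be nonempty, closed and invariant, and let $P$ be a
polynomial with $P(\lambda^wy)=\lambda^mP(y)$, $m>0$. Then $P(y(1))=0$ for
some $y\in\F'$. If $P$ divides $p\cdot\nabla P$, the set of $y\in\F'$ with
$P(y)\equiv0$ is nonempty, closed and invariant.
\end{lemma}

\begin{proof}
Let $y$ minimize $|P(y(1))|$ over $\F'$. By invariance,
$|P(y(s))|(\re s)^m\ge|P(y(1))|$ for all $s$. If the minimum were positive,
the strictly superharmonic function $\log|P(y(s))|+m\log\re s$ would have an
interior minimum, which is impossible. Under the divisibility assumption,
$P(y(s))$ solves a homogeneous linear equation, so one zero makes it vanish
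identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}]
The constants in \eqref{two} are locally uniform in $p$. By Montel's theorem,
a nondegenerate limit of fields which are not tame is not tame. This proves
openness.

In case (iii), apply Lemma \ref{zero} to $y_1,\dots,y_N$ in turn. This
produces the zero solution in $\F$, contrary to \eqref{two}. In case (iv),
first pass to the subfamily on which the energy of one oscillator vanishes.
Some member of it has $q_j(1)=0$. Its momentum then vanishes too, so that
oscillator is identically at rest. Repeating for each oscillator gives the
same contradiction.

In cases (i) and (ii) the weights are equal. No $y\in\F$ has $p(y(1))$
parallel to $y(1)$, since such a solution is a multiple of
$(s-s_1)^{-1/(d-1)}$ and has only one singular point.

In case (i), let $\rho_0,\Omega_0$ be the leading forms, so that $p$ is given
by \eqref{inv} with $\rho_0,\Omega_0$. Then $\rho_0$ divides
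$p\cdot\nabla\rho_0$, and we may pass to the subfamily with
$\rho_0(y)\equiv0$. On this cone Euler's identity gives
\begin{align}
y\times p(y)=2\,(y\cdot\Omega_0)\,\nabla\rho_0 .
\end{align}
By Lemma \ref{zero}, $y\cdot\Omega_0$ vanishes at $y(1)$ for some member of
the subfamily. There $p(y(1))$ is parallel to $y(1)$, a contradiction.

In case (ii), we use the foliation which $p$ defines on $\mathbb{CP}^2$. Its
singular points are the finitely many lines on which $p(y)$ is parallel to
$y$. Complex time gives its leaves an affine structure, as in \cite{RR}.
Replacing $p$ by
\begin{align}
\tilde p(y)=p(y)+g(y)\,y,
\end{align}
with $g$ homogeneous of degree $d-1$, changes this structure but not the
foliation. We show that if $p$ and $\tilde p$ are both nondegenerate and
neither is tame, then $g=0$. Fubini's theorem then shows that the fields which
are not tame have measure zero.

The projections of the points $y(1)$, $y\in\F$, form a compact set
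$\mathcal M\subset\mathbb{CP}^2$ without singular points. By compactness and
invariance, each $y\in\F$ pulls the Fubini--Study metric back to a metric
comparable to $|ds|/\re s$. This metric is complete, so $y$ projects to a
covering map onto a leaf. Thus $\mathcal M$ is a union of leaves, and so is
the corresponding set $\tilde{\mathcal M}$ for $\tilde p$.

We use two known facts about foliations of $\mathbb{CP}^2$ with isolated
singularities \cite{CLS}. There is at most one minimal set which avoids the
singular points, and every invariant algebraic curve contains a singular
point. By the first, $\mathcal M\cap\tilde{\mathcal M}$ is nonempty.

Let $\F'$ consist of those $y\in\F$ which cover a leaf of this intersection.
For $y\in\F'$, some solution $\tilde y$ of
$\tilde y'=\tilde\zeta\tilde p(\tilde y)$ covers the same leaf. Hence
$\tilde y(\psi(s))=u(s)y(s)$, where $\psi$ is an automorphism of the half
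plane and $u$ has no zeros. Differentiate this identity and compare the
coefficients of the independent vectors $p(y)$ and $y$. One finds
$\tilde\zeta\psi'u^{d-1}=\zeta$ and $u'/u=\zeta g(y)$, so that
\begin{align}
\psi''/\psi'=-(d-1)\,\zeta\,g(y).
\end{align}
Since $\psi$ is a M\"obius map, the left side vanishes either identically or
nowhere. By Lemma \ref{zero}, it vanishes identically for some $y\in\F'$. If
$g\ne0$, the closure of that leaf is an invariant algebraic curve contained in
$\mathcal M$. This contradicts the second fact.
\end{proof}

\section{Calculating the auto-correlation at all times}

The poles considered so far are used to locate $\alpha$. To approximate $G$
itself, it is safer to apply Pad\'e's construction to the Laplace transform,
as in \cite{MCG}. This gives
\begin{align}
G^{(n)}(t)=\sum_{j=1}^n\lambda_j\cos(\omega_jt),
\end{align}
where $\omega_j$ and $\lambda_j>0$ are the nodes and weights of the Gauss rule
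for $\sigma$. It depends only on $\gamma_0,\dots,\gamma_{n-1}$ and has no
poles. The following estimate is a standard argument; the results above
identify its rate in terms of the trajectories.

Let $s<\alpha$. The derivative of order $2n$ of $\cosh(s\omega)$ is positive,
so by Markov's remainder formula the Gauss rule underestimates its integral.
Thus $G$ and $G^{(n)}$ are both bounded by $G(is)$ on the strip $|\im t|<s$.
Their difference vanishes to order $2n$ at zero. The map $\tanh(\pi t/4s)$
takes the strip onto the unit disc, so the Schwarz lemma gives
\begin{align}
|G(t)-G^{(n)}(t)|\le2\,G(is)\,\tanh^{2n}(\pi t/4s),\qquad t\in\mathbb R .
\end{align}
Under Theorem \ref{exact} or \ref{main} this holds for every $s<2\tau$. For
nondegenerate $v$, take $s=2\tau(1-1/n)$ with $n\ge2$. Then \eqref{upper} and
the concavity of $\tanh$ on the positive axis give
\begin{align}
|G(t)-G^{(n)}(t)|\le Cn^{2\bar w+2}\tanh^{2n}(\pi t/8\tau),
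\qquad t\in\mathbb R .
\end{align}
The approximation converges geometrically at each time. It converges uniformly
on $|t|\le(1-\epsilon)(4\tau/\pi)\log n$, for every $\epsilon>0$.

\section{Conclusions}

For every polynomial flow with a polynomial distribution, the short time
expansion has radius of convergence exactly $2\tau$, and its coefficients
yield a convergent estimate of this number. For tame flows, which are generic
in three dimensions, a single pair of Pad\'e poles converges to
$\pm2i\tau$, and the spectral tail has this exponential rate along all
frequencies, for any invariant measure of the kind considered here.

Some questions remain. Our statements concern the integrated spectrum, since a
spectral density need not exist. We have not shown that the diagonal Pad\'e
approximants of $G$ converge, nor that tameness is generic for $N\ge4$. The
example of section 4 has a plane of equilibria and is degenerate. Theorems
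\ref{exact} and \ref{est} apply to it, but Theorem \ref{main} does not.

\end{document}
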